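\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\Omega_T}
\newcommand{\hs}{\hat\sigma}
\newcommand{\cg}{\mathcal G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[The degenerate thermistor problem]
{Bounded temperature in the degenerate thermistor problem in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thermistor problem, Joule heating, degenerate conductivity, thermal runaway, Harnack inequality.}

\begin{document}

\begin{abstract}
We prove that the three-dimensional thermistor problem has a unique global solution, with temperature bounded uniformly in time, whenever the electrical conductivity is positive, sublinear, and satisfies a one-sided Lipschitz condition. No lower bound on the conductivity and no smallness of the data are required. In particular, the result covers every positive conductivity that is bounded and Lipschitz, or nonincreasing and locally Lipschitz. The proof selects temperature levels near which the Harnack inequality of Bella and Sch\"affner applies to the electric potential.
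\end{abstract}
\maketitle

\section{Introduction}

Consider a conductor occupying a smooth bounded domain $\Omega\subset\mathbb R^3$, and write $\ot=\Omega\times(0,T)$. Its temperature $u$ and electric potential $\varphi$ obey
\begin{align}
\dv(\sigma(u)\nabla\varphi)&=0\quad\text{in }\ot,\label{e1}\\
\partial_tu-\Delta u&=\sigma(u)|\nabla\varphi|^2\quad\text{in }\ot,\label{e2}
\end{align}
together with
\begin{align}
u=u_0,\quad\varphi&=\varphi_0\quad\text{on }\partial\Omega\times(0,T),\label{e3}\\
u(\cdot,0)&=u_0(\cdot,0)\quad\text{in }\Omega.\label{e4}
\end{align}
We make the following assumptions on the electrical conductivity $\sigma$ and the data.
\begin{enumerate}
\item[(H1)] $\sigma:[0,\infty)\to(0,\infty)$ is locally Lipschitz, and there is $L\ge1$ such that
\[
\sigma(s)\le L\big(\sigma(\tau)+s-\tau\big)\quad\text{for }0\le\tau\le s.
\]
\item[(H2)] $\sigma(s)/s\to0$ as $s\to\infty$.
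\item[(H3)] $u_0,\varphi_0\in C^2(\overline\Omega\times[0,\infty))$, $u_0$ is nonnegative and bounded, and $|\varphi_0|+|\nabla\varphi_0|\le V$ for some $V\ge1$.
\end{enumerate}
This is the thermistor problem. Equation \eqref{e1} expresses conservation of charge, and the source in \eqref{e2} is the Joule heat. The inequality in (H1) holds if $\sigma'$ is bounded above, and also if $\sigma$ lies between two positive constants. It puts no limit on how small $\sigma$ may be or how fast it may fall. For example,
\[
\exp(-e^s),\qquad |\sin s|+\exp(-e^s),\qquad \sqrt{1+s}\,\sin^2\!\sqrt{1+s}+e^{-s^2}
\]
all satisfy (H1) and (H2). We work with the following class of solutions.

\begin{definition}
We call $(u,\varphi)$ a bounded weak solution in $\ot$ when:
\begin{enumerate}
\item[(D1)] $u$ is nonnegative and bounded, $u-u_0\in L^2(0,T;W^{1,2}_0(\Omega))\cap C([0,T];L^2(\Omega))$, and \eqref{e4} holds;
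\item[(D2)] $\varphi-\varphi_0\in L^\infty(0,T;W^{1,2}_0(\Omega))$;
\item[(D3)] \eqref{e1} and \eqref{e2} hold in $\mathcal D'(\ot)$.
\end{enumerate}
\end{definition}

The problem is well understood when $\sigma$ lies between two positive constants. Weak solutions were constructed by Cimatti \cite{C2} and by Antontsev and Chipot \cite{AC}, and Yuan and Liu \cite{YL} obtained H\"older continuity and uniqueness. Some restriction on the growth of $\sigma$ is needed in general, since rapidly growing conductivities can produce blow-up, or thermal runaway \cite{AC,La}.

The question studied here is whether the temperature remains bounded when $\inf\sigma=0$. For stationary solutions, an observation going back to Kohlrausch and Diesselhorst \cite{Di} gives the answer: the function
\begin{equation}\label{kd}
\int_0^u\frac{ds}{\sigma(s)}+\frac{\varphi^2}{2}
\end{equation}
satisfies a maximum principle; see \cite{C1}. For the degenerate evolution problem, Xu introduced capacity solutions \cite{X1} and proved partial regularity \cite{X2} and exponential integrability of the temperature \cite{X4}. Boundedness was obtained under additional hypotheses in \cite{X3}. All large-data boundedness results in three dimensions that we know of restrict the rate at which $\sigma$ degenerates. The closest is the preprint \cite{X5}, which treats bounded, possibly oscillating $\sigma$ for which $1/\sigma$ and $|\sigma'|$ grow at most exponentially.

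We show that under (H1) and (H2) no lower bound is needed at all.

\begin{main}
Assume \textup{(H1)--(H3)}. For every $T>0$, problem \eqref{e1}--\eqref{e4} has exactly one bounded weak solution. The temperature is H\"older continuous on $\overline{\ot}$, $\nabla\varphi$ is bounded in $\ot$, and
\[
0\le u\le C\quad\text{in }\ot,
\]
where $C$ depends on $\Omega$, $\sigma$, $V$ and $\sup u_0$, but not on $T$.
\end{main}

Compared with the hypotheses of \cite{X5}, we allow arbitrary degeneracy and unbounded conductivities, while (H1) is more restrictive about upward slopes. We do not know whether the inequality in (H1) can be dropped, or whether (H2) can be relaxed to linear growth.

The proof measures temperature by a variable $\psi$ comparable to the integral in \eqref{kd}. Suppose that $\psi$ first reaches a high value $b$ at a point $z_0$. An energy inequality associates with each level $k$ in a range below $b$ a parabolic cylinder with vertex $z_0$. For suitable levels, $\psi$ is at least $k$ minus a fixed constant throughout this cylinder. On every time slice the normalized conductivity is then bounded in $L^p$ for some $p>1$, and its reciprocal is bounded in $L^q$ for a large $q$. In three dimensions this suffices for the Harnack inequality of Bella and Sch\"affner \cite{BS}. Each suitable level therefore reduces the oscillation of $\varphi$ by a fixed factor. After many such levels, the remaining voltage is too small to heat $z_0$ to the level $b$.

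Two difficulties have to be overcome. First, the evolution equation for \eqref{kd} contains $\partial_t\varphi$, for which no estimate is available. Second, $\sigma$ may have arbitrarily deep dips above any given temperature, and the thin insulating layers that they create can destroy the Harnack inequality. We avoid this by choosing $b$ together with the levels below it, using $\sigma$ alone. Dips above $b$ then play no role. This choice is made in Lemma \ref{select}.

Section 2 recalls the linear and nondegenerate theory and selects the levels. Section 3 contains four estimates for solutions, from which the main theorem is deduced.

\section{Preliminary results}

For $z=(x,t)$ we write $Q_r(z)=B_r(x)\times(t-r^2,t]$, and $\fint$ denotes the mean value. We begin with the nondegenerate case \cite{AC,C2,YL}.

\begin{lemma}\label{nondeg}
Assume \textup{(H3)}, and let $\sigma$ be Lipschitz with $0<\inf\sigma\le\sup\sigma<\infty$. For each $T>0$ there is exactly one bounded weak solution. Moreover, $u$ is H\"older continuous on $\overline{\ot}$ and $\nabla\varphi\in L^\infty(\ot)$.
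\end{lemma}

Here the bound for $\nabla\varphi$ follows from the H\"older continuity of $u$ and the Schauder estimate for \eqref{e1}. Under (H1), a bounded weak solution also solves the problem with $\sigma$ replaced by $\sigma(\min\{s,\sup u\})$. Hence it has the regularity stated in the lemma, and there is at most one such solution.

We need three standard facts about the heat equation.

\begin{lemma}\label{heat}
\textup{(i)} For each $\delta\in(0,1)$ there are $\rho,\nu\in(0,1)$ with the following property. Let $v\ge0$ be continuous with $\partial_tv-\Delta v\ge0$ in $Q_{2r}(z)$. If $v\ge y$ on a subset of $Q_r(z)$ of measure at least $\delta|Q_r|$, then $v\ge\nu y$ in $Q_{\rho r}(z)$.

\textup{(ii)} Let $v\ge0$ be continuous with $\partial_tv-\Delta v\le\mu$ in $Q_r(z)$, where $z=(x,t)$ and $\mu\ge0$. Suppose that $\alpha\in(0,1]$ and that, at almost every time,
\[
\int_{B_R(x)}\mu\le MR(R/r)^\alpha\quad\text{for }0<R\le r.
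\]
Then $v(z)\le c\fint_{Q_r(z)}v+c(\alpha)M$, where the first constant is absolute.

\textup{(iii)} There is $c=c(\Omega)$ such that the Dirichlet heat kernel of $\Omega$ satisfies
\[
\Gamma_\Omega(x,y,s)\le c\min\Big\{1,\frac{\dist(x,\partial\Omega)}{\sqrt s}\Big\}s^{-3/2}e^{-|x-y|^2/(cs)}\quad\text{for all }s>0.
\]
\end{lemma}

Part (i) follows from the weak Harnack inequality \cite{Li} with $\rho=\sqrt\delta/2$, because a part of the set of measure at least $\delta|Q_r|/2$ lies below the time $t-\delta r^2/2$. For (ii), test the inequality with the backward heat kernel times a cutoff function. The source contributes at most $cM\int_0^{r^2}s^{-1}(\sqrt s/r)^\alpha\,ds$. For (iii), see \cite{Da,Zh}.

The next lemma is the oscillation form of the Harnack inequality in \cite{BS}. That inequality holds in $\mathbb R^N$ when $\frac1p+\frac1q<\frac2{N-1}$, and this is where the dimension matters for us.

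\begin{lemma}\label{harnack}
Let $p,q\in(1,\infty)$ satisfy $\frac1p+\frac1q<1$, and let $M\ge1$. There is $\theta=\theta(p,q,M)\in(0,1)$ with the following property. If $w$ is a positive function on a ball $B_r\subset\mathbb R^3$ with $\fint_{B_r}(w^p+w^{-q})\le M$, then every bounded weak solution of $\dv(w\nabla\phi)=0$ in $B_r$ satisfies
\[
\osc_{B_{r/2}}\phi\le\theta\osc_{B_r}\phi.
\]
\end{lemma}

We shall only use this when $w$ and $1/w$ are bounded, so the notion of weak solution is the usual one.

From now on we assume (H1). Put
\[
\hs(s)=\min_{0\le\tau\le s}\big(\sigma(\tau)+s-\tau\big),\qquad F(s)=\int_0^s\frac{d\tau}{\hs(\tau)}.
\]
The function $\hs$ is positive and locally Lipschitz, and
\begin{equation}\label{hat}
\hs\le\sigma\le L\hs,\qquad \hs'\le1\quad\text{a.e.}
\end{equation}
Since $\hs(s)\le\sigma(0)+s$, the function $F$ is an increasing bijection of $[0,\infty)$. Set
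\[
U=F^{-1},\qquad a(k)=U'(k)=\hs(U(k)).
\]
Then $a'=\hs'(U)a\le a$ almost everywhere, and so
\begin{equation}\label{aprop}
a(k)\le e^{k-l}a(l)\quad\text{for }l\le k,\qquad\qquad\int_0^\infty a(k)\,dk=\infty.
\end{equation}
These two properties yield the levels we need. The argument is a variant of the rising sun lemma of F.~Riesz. It is essential that $K$ below does not depend on $n$ or $\ell$.

\begin{lemma}\label{select}
For each $\gamma\in(0,1]$ there is $K\ge0$ with the following property. Given $n\in\mathbb N$ and $\ell>0$, there is $S>0$ for which one can find levels $k_1<\dots<k_{n+1}$, with $k_1$ arbitrarily large, such that $k_{i+1}-k_i\ge\ell$, $k_{n+1}-k_1\le S$, and each $k\in\{k_1,\dots,k_n\}$ satisfies
\begin{align}
a(l)&\le a(k)e^{\gamma(k-l)}&&\text{for }0\le l\le k,\label{g1}\\
a(l)&\ge a(k)e^{-K-\gamma(l-k)}&&\text{for }k\le l\le k_{n+1}.\label{g2}
\end{align}
\end{lemma}

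\begin{proof}
Let $f(k)=\ln(a(k)/a(0))+\gamma k$, so that $f(0)=0$ and $f'\le2$. Conditions \eqref{g1} and \eqref{g2} say that $f\le f(k)$ on $[0,k]$ and $f\ge f(k)-K$ on $[k,k_{n+1}]$. Because $a$ is not integrable, $f(k)\ge\gamma k/2$ for arbitrarily large $k$.

For $j=0,1,\dots$, let $\tau_j$ be the first point at which $f=j$, and let $D_j=\lceil2(\tau_{j+1}-\tau_j)\rceil$. Every $\tau_j$ satisfies \eqref{g1}. From $f'\le2$ we get
\begin{equation}\label{drop}
\tau_{j+1}-\tau_j\ge\tfrac12,\qquad f\ge j-D_j\quad\text{on }[\tau_j,\tau_{j+1}].
\end{equation}
There are infinitely many integers $I$ with $\tau_I\le4I/\gamma$. For these,
\begin{equation}\label{mean}
\sum_{j<I}D_j\le\beta I,\qquad\beta=9/\gamma.
\end{equation}
Pass to a subsequence of such $I$ along which the limits $\pi_m=\lim I^{-1}\#\{j<I:D_j=m\}$ exist for all $m$. Fatou's lemma gives $\sum_m m\pi_m\le\beta$. Fix an integer $K$ with $\sum_{m>K}m\pi_m<\frac18$.

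Given $n$ and $\ell$, put $P=2(n+1)\lceil2\ell\rceil$. Call an index $i<I$ \emph{spoiled} if there is $j<I$ with
\[
i\le j<i+P\qquad\text{and}\qquad D_j>K+j-i.
\]
An index $j$ spoils nothing if $D_j\le K$, and otherwise it spoils at most $\min\{P,D_j\}$ indices. By \eqref{mean}, for every integer $M>K$ the upper limit of the proportion of spoiled indices is at most
\[
\sum_{K<m\le M}m\pi_m+\frac{P\beta}{M}.
\]
Thus fewer than $I/8$ indices are spoiled for all large $I$ in the subsequence.

For large $I$, the interval $[I/2,I)$ contains at least $I/(3P)$ disjoint blocks of $P$ consecutive integers. At most $I/(4P)$ of them contain more than $P/2$ spoiled indices. At least $I/(12P)$ blocks remain, and by \eqref{mean} the sum of $D_j$ over one of them is at most $12\beta P$. This block has at least $P/2$ unspoiled indices. Among them choose $i_1<\dots<i_{n+1}$ with consecutive differences at least $2\ell$, and set $k_m=\tau_{i_m}$.

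The required spacing and the bound $k_1\ge I/4$ follow from \eqref{drop}, and we may take $S=6\beta P$. Finally, if $i_m\le j<i_{n+1}$, then $f\ge j-D_j\ge i_m-K$ on $[\tau_j,\tau_{j+1}]$, since $i_m$ is unspoiled. This is \eqref{g2}.
\end{proof}

\section{Main results}

Throughout this section (H1)--(H3) hold and $(u,\varphi)$ is a bounded weak solution in $\ot$. As noted above, $u$ is continuous on $\overline{\ot}$. The maximum principle gives $|\varphi|\le V$. We write
\[
\psi=F(u),\qquad\mu=\sigma(u)|\nabla\varphi|^2.
\]
Since $\mu=\dv(\sigma(u)\varphi\nabla\varphi)$, we have $\partial_tu\in L^2(0,T;W^{-1,2}(\Omega))$, and the usual chain rule in time is available. Define
\[
\lambda=\frac1{4LV^2},\qquad g(s)=e^{\lambda F(s)},\qquad G(s)=\hs(0)+\int_0^sg(\tau)\,d\tau,\qquad\cg(k)=G(U(k)).
\]
By \eqref{hat}, $(\hs g)'=(\hs'+\lambda)g\le2g$. Therefore
\begin{equation}\label{key}
\hs g\le2G,\qquad\text{that is,}\qquad a(k)e^{\lambda k}\le2\cg(k).
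\end{equation}

Our first estimate is a reverse H\"older inequality for $G(u)$. Exponential test functions were used for this system in \cite{X4}. Here the exponential is taken in $\psi$ rather than in $u$.

\begin{proposition}\label{energy}
There is $c=c(L,V)$ such that, whenever $Q_{2r}=Q_{2r}(x,t)\subset\Omega\times(0,T]$,
\begin{equation}\label{rh}
\sup_{t-r^2<s\le t}\fint_{B_r}G(u(\cdot,s))+\Big(\fint_{Q_r}G(u)^{5/3}\Big)^{3/5}\le c\fint_{Q_{2r}}G(u).
\end{equation}
Moreover, for each $M\ge1$ there is $\delta=\delta(L,V,M)\in(0,1)$ such that $\fint_{Q_{2r}}G(u)\le M\fint_{Q_r}G(u)$ implies
\begin{equation}\label{density}
\Big|Q_r\cap\Big\{G(u)\ge\frac12\fint_{Q_r}G(u)\Big\}\Big|\ge\delta|Q_r|.
\end{equation}
\end{proposition}

\begin{proof}
We omit the argument $u$ from $\sigma,\hs,g,G$. Let $\eta$ be a standard cutoff function that equals $1$ on $Q_r$ and vanishes near the parabolic boundary of $Q_{2r}$. Put
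\[
E=\int\frac g{\hs}|\nabla u|^2\eta^2\,dx.
\]
Testing \eqref{e1} with $\varphi g\eta^2$ and using the Cauchy--Schwarz inequality, we find
\[
\int\mu g\eta^2\,dx\le4V^2\int\sigma|\nabla(\sqrt g\,\eta)|^2dx
\le2LV^2\lambda^2E+8LV^2\int\hs g|\nabla\eta|^2dx.
\]
The coefficient of $E$ equals $\lambda/2$. Testing \eqref{e2} with $g\eta^2$ gives
\[
\frac d{dt}\int G\eta^2dx+\lambda E=\int\mu g\eta^2dx-2\int g\eta\nabla u\cdot\nabla\eta\,dx+2\int G\eta\,\partial_t\eta\,dx.
\]
The middle term on the right is at most $\frac\lambda4E+\frac4\lambda\int\hs g|\nabla\eta|^2dx$. By \eqref{key} we also have
\[
|\nabla\sqrt G|^2=\frac{g^2}{4G}|\nabla u|^2\le\frac g{2\hs}|\nabla u|^2.
\]
Combining these relations and using \eqref{key} once more, we obtain
\[
\frac d{dt}\int G\eta^2dx+\frac\lambda2\int|\nabla\sqrt G|^2\eta^2dx\le\frac c{r^2}\int_{B_{2r}}G\,dx.
\]
Integrate in time and apply the parabolic Sobolev inequality
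\[
\iint|v|^{10/3}\le c\Big(\sup_t\int v^2\Big)^{2/3}\iint|\nabla v|^2
\]
to $v=\eta\sqrt G$. This proves \eqref{rh}.

Let $\Theta=\fint_{Q_r}G$, and let $\delta'$ be the relative measure of the set in \eqref{density}. H\"older's inequality and \eqref{rh} give $\Theta/2\le cM\Theta(\delta')^{2/5}$, and \eqref{density} follows.
\end{proof}

Next we estimate $G(u)$ on cylinders whose size is comparable to their distance from the parabolic boundary. For $z=(x,t)\in\Omega\times(0,T]$, let $d(z)=\min\{\dist(x,\partial\Omega),\sqrt t\}$.

\begin{proposition}\label{whitney}
There are an absolute constant $c_0\ge1$ and a constant $c_1=c_1(\Omega,L,V,\sup u_0)$ with the following property. If $\sigma(u)\le\sigma^*$ in $\ot$ and $s_*=c_1(1+\sigma^*)$, then
\[
\fint_{Q_r(z)}G(u)\le c_0G(s_*)\quad\text{for }z\in\Omega\times(0,T]\text{ and }\frac{d(z)}8\le r\le\frac{d(z)}4.
\]
\end{proposition}

\begin{proof}
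Test \eqref{e1} with $(\varphi-\varphi_0)\eta^2$, where $\eta$ is a cutoff function for an arbitrary ball $B_R\subset\mathbb R^3$. At almost every time,
\[
\int_{B_R\cap\Omega}\mu\,dx\le c\sigma^*V^2\big(|B_{2R}\cap\Omega|+R\big)\le c\sigma^*R.
\]
Summing over dyadic annuli, we get
\begin{equation}\label{gauss}
\int_\Omega e^{-|x-y|^2/R^2}\mu(y,t)\,dy\le c\sigma^*R\quad\text{for all }x\text{ and }R>0.
\end{equation}
Duhamel's formula and the maximum principle give
\[
u(x,t)\le\sup u_0+\int_0^t\!\!\int_\Omega\Gamma_\Omega(x,y,s)\mu(y,t-s)\,dy\,ds.
\]
Fix $z=(x_1,t_1)$, put $d=d(z)$, and let $(x,t)\in Q_{d/8}(z)$. If $d=\sqrt{t_1}$, the range $s>d^2$ is empty. Otherwise $\dist(x,\partial\Omega)\le2d$, and by Lemma \ref{heat}(iii) and \eqref{gauss} this range contributes at most
\[
c\sigma^*\int_{d^2}^\infty d\,s^{-3/2}\,ds\le c\sigma^*.
\]
For $s\le d^2$ we have $\int_{B_{d/8}(x_1)}\Gamma_\Omega(x,y,s)\,dx\le ce^{-|x_1-y|^2/(cd^2)}$. By \eqref{gauss}, this range contributes at most $c\sigma^*$ to the mean of $u(\cdot,t)$ over $B_{d/8}(x_1)$. Hence
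\begin{equation}\label{umean}
\fint_{Q_{d(z)/8}(z)}u\le c(1+\sigma^*).
\end{equation}

Now let $X=\sup_z\fint_{Q_{d(z)/8}(z)}G(u)$, which is finite because $u$ is bounded. If $z'\in Q_{d(z)/4}(z)$, then $\frac34d(z)\le d(z')\le\frac54d(z)$. So $Q_{d(z)/4}(z)$ is covered by a bounded number of cylinders $Q_{d(z')/8}(z')$ of comparable size. There is therefore an absolute constant $c'\ge1$ with
\begin{equation}\label{cover}
\fint_{Q_r(z)}G(u)\le c'X\quad\text{for }\frac{d(z)}8\le r\le\frac{d(z)}4.
\end{equation}
Choose $z$ so that the mean of $G(u)$ over $Q=Q_{d(z)/8}(z)$ is at least $X/2$. By \eqref{cover} we may apply \eqref{density} with $M=2c'$. Thus $G(u)\ge X/4$ on a subset of $Q$ of measure at least $\delta|Q|$. By \eqref{umean}, this subset contains a point where $u\le c(1+\sigma^*)/\delta$. With $c_1=c/\delta$ we conclude that $X\le4G(s_*)$, and we may take $c_0=4c'$.
\end{proof}

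We now fix several constants, all depending only on $L$ and $V$. Let $\delta$ be given by Proposition \ref{energy} for $M=1$, and let $\rho,\nu$ be the corresponding numbers in Lemma \ref{heat}(i). Put $\Lambda=(2/\rho)^5$. Choose first $h\ge1$ and then $\gamma>0$ so that
\begin{equation}\label{const}
\frac4\lambda e^{-\lambda h/2}\le\frac1{2c_0\Lambda},\qquad\gamma\le\frac{\lambda^2}3,\qquad e^{\gamma h}\le1+\nu.
\end{equation}
If $k$ satisfies \eqref{g1} with this $\gamma$, then for $0\le l\le k$,
\begin{equation}\label{Gup}
\cg(l)=a(0)+\int_0^la(y)e^{\lambda y}dy
\le\frac{a(k)e^{\gamma k+(\lambda-\gamma)l}}{\lambda-\gamma}
\le\frac2\lambda a(k)e^{\lambda k}e^{-\lambda(k-l)/2}.
\end{equation}
Together with \eqref{key} and \eqref{const}, this gives
\begin{equation}\label{geom}
\cg(k-ih)\le\frac{\cg(k)}{2c_0\Lambda^i}\quad\text{for all integers }1\le i\le k/h.
\end{equation}

In the next two propositions we suppose that
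\begin{equation}\label{touch}
\psi\le b\ \text{ in }\ot,\qquad\psi(z_0)=b\ \text{ at some }z_0=(x_0,T)\text{ with }x_0\in\Omega.
\end{equation}
All cylinders have vertex $z_0$ and all balls have center $x_0$. We set
\begin{equation}\label{stars}
\sigma^*=\max_{[0,U(b)]}\sigma,\qquad s_*=c_1(1+\sigma^*),\qquad k_*=F(s_*).
\end{equation}
Let $c_0\cg(k_*)<\Theta<\cg(b)$. The mean of $G(u)$ over $Q_r$ is continuous in $r$ and tends to $\cg(b)$ as $r\to0$. By Proposition \ref{whitney}, there is a largest $r=r(\Theta)<d(z_0)/8$ at which it equals $\Theta$, and
\begin{equation}\label{stop}
\fint_{Q_{2r(\Theta)}}G(u)\le\Theta=\fint_{Q_{r(\Theta)}}G(u).
\end{equation}
If $\Theta<\Theta'$, then $r(\Theta')<r(\Theta)$, and hence $\Theta'r(\Theta')^5\le\Theta\,r(\Theta)^5$. In particular,
\begin{equation}\label{nest}
2r(\Theta')\le\rho\,r(\Theta)\quad\text{whenever }\Theta'\ge\Lambda\Theta.
\end{equation}

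The following proposition turns the information on mean values in \eqref{stop} into a pointwise lower bound.

\begin{proposition}\label{lower}
There is $H=H(L,V)\ge2h$ with the following property. Suppose that \eqref{touch} holds, that $k<b$ satisfies \eqref{g1}, and that
\begin{equation}\label{high}
U(k)\ge2s_*,\qquad k\ge k_*+H.
\end{equation}
Then $r=r(\cg(k))$ is defined, and $\psi\ge k-H$ in $Q_{2r}$.
\end{proposition}

\begin{proof}
Choose an integer $J\ge2$ such that
\begin{equation}\label{J}
4\sum_{i>J}i(1-\nu^2)^{i-1}\le\nu e^{-2h},
\end{equation}
and put $H=Jh$. Then $I=\lfloor(k-k_*)/h\rfloor\ge J$. For $0\le i\le I$, let $\Theta_i=\Lambda^{-i}\cg(k)$. By \eqref{geom}, $\Theta_I\ge2c_0\cg(k_*)$, so all the radii $r(\Theta_i)$ are defined. Let $m_i$ be the infimum of $u$ over $Q_{2r(\Theta_i)}$.

Fix $1\le i\le I$. By \eqref{stop}, \eqref{density} and \eqref{geom}, we have $G(u)\ge\Theta_i/2\ge\cg(k-ih)$ on a subset of $Q_{r(\Theta_i)}$ of relative measure at least $\delta$. On this subset $u\ge U(k-ih)$. Since $\mu\ge0$, Lemma \ref{heat}(i) applies to $u-m_i$. In view of \eqref{nest}, it yields
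\[
m_{i-1}\ge m_i+\nu\big(U(k-ih)-m_i\big)^+\ge(1-\nu)m_i+\nu U(k-ih).
\]
We iterate this inequality, starting from $m_I\ge0$, and obtain
\begin{equation}\label{iter}
m_0-U(k-H)\ge\sum_{i=1}^I\nu(1-\nu)^{i-1}\big(U(k-ih)-U(k-Jh)\big)-(1-\nu)^IU(k).
\end{equation}
The terms with $i\le J$ are nonnegative. By \eqref{aprop}, the first of them is at least
\[
\nu\int_{k-2h}^{k-h}a(l)\,dl\ge\nu he^{-2h}a(k).
\]
For the terms with $i>J$, \eqref{g1} and \eqref{const} give
\[
U(k-Jh)-U(k-ih)\le\int_{k-ih}^ka(l)\,dl\le ih(1+\nu)^ia(k).
\]
In the same way, \eqref{high} gives
\[
U(k)\le2\big(U(k)-U(k_*)\big)\le2(I+1)h(1+\nu)^{I+1}a(k).
\]
The right-hand side of \eqref{iter} is therefore at least
\[
h\,a(k)\Big(\nu e^{-2h}-4\sum_{i=J+1}^{I+1}i(1-\nu^2)^{i-1}\Big),
\]
which is nonnegative by \eqref{J}. Hence $m_0\ge U(k-H)$, as claimed.
\end{proof}

Let $K$ be the number that Lemma \ref{select} assigns to our $\gamma$. We can now show that each selected level reduces the voltage.

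\begin{proposition}\label{decay}
There is $\theta=\theta(L,V,K)\in(0,1)$ with the following property. In the situation of Proposition \ref{lower}, suppose also that the inequality in \eqref{g2} holds for $k\le l\le b$. Then, with $r=r(\cg(k))$,
\[
\osc_{B_{r/2}}\varphi(\cdot,t)\le\theta\osc_{B_r}\varphi(\cdot,t)\quad\text{for a.e. }t\in(T-r^2,T).
\]
\end{proposition}

\begin{proof}
Fix $t\in(T-r^2,T)$ at which \eqref{e1} holds, and put $w=\hs(u)/a(k)=a(\psi)/a(k)$. From \eqref{key}, \eqref{rh}, \eqref{stop} and \eqref{Gup} we get
\begin{equation}\label{moment}
\fint_{B_r}we^{\lambda(\psi-k)}dx\le\frac2{a(k)e^{\lambda k}}\fint_{B_r}G(u)\,dx\le\frac{c\,\cg(k)}{a(k)e^{\lambda k}}\le c(L,V).
\end{equation}
Take $p=1+\lambda$ and $q=2/\lambda$. Then $\frac1p+\frac1q<1$, and $(q+1)\gamma\le\lambda$ by \eqref{const}.

Where $\psi\le k$, Proposition \ref{lower}, \eqref{aprop} and \eqref{g1} show that $e^{-H}\le w\le e^{\gamma H}$. Where $\psi>k$, \eqref{aprop} and \eqref{g2} show that
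\[
e^{-K-\gamma(\psi-k)}\le w\le e^{\psi-k}.
\]
On the latter set we thus have
\[
w^p\le we^{\lambda(\psi-k)},\qquad w^{-q}=w\cdot w^{-q-1}\le e^{(q+1)K}we^{\lambda(\psi-k)}.
\]
By \eqref{moment}, $\fint_{B_r}(w^p+w^{-q})\,dx\le c(L,V,K)$. The coefficient $\sigma(u)/a(k)$ lies between $w$ and $Lw$, so Lemma \ref{harnack} applies to \eqref{e1} and gives the assertion.
\end{proof}

It remains to choose a level $b$ for which \eqref{touch} is impossible.

\begin{proof}[Proof of the main theorem]
Let $A\ge h$ and $n\in\mathbb N$; both will be fixed below in terms of $L$, $V$ and $K$. Apply Lemma \ref{select} with this $n$ and $\ell=A$, and set
\[
b=k_n+A\le k_{n+1}.
\]
Define $\sigma^*,s_*,k_*$ by \eqref{stars}. As $k_1\to\infty$, (H2) gives $1+\sigma^*=o(U(b))$. Since $a\le\sigma^*$ on $[0,b]$, we have $U(b)-U(k_1)\le S\sigma^*$. Consequently
\[
\frac{U(k_1)}{1+\sigma^*}\to\infty,\qquad\text{and then}\qquad k_1-k_*\ge\frac{U(k_1)-s_*}{\sigma^*}\to\infty.
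\]
We may therefore take the levels so high that $U(b)>\sup u_0$ and that \eqref{high} holds for $k_1,\dots,k_n$. This choice involves neither the solution nor $T$.

Suppose that a bounded weak solution attains the value $U(b)$. Replacing $T$ by the first time at which this happens, we have \eqref{touch}. Put $r_i=r(\cg(k_i))$ for $1\le i\le n$. Since $k_{i+1}-k_i\ge h$, \eqref{geom} and \eqref{nest} show that $r_{i+1}\le r_i/2$. Write $k=k_n$ and $r=r_n$. Applying Proposition \ref{decay} at the levels $k_1,\dots,k_{n-1}$, we obtain
\begin{equation}\label{small}
\osc_{B_r}\varphi(\cdot,t)\le2V\theta^{n-1}\quad\text{for a.e. }t\in(T-r^2,T).
\end{equation}

In $Q_r$ we have $k-H\le\psi\le k+A$. By \eqref{hat}, \eqref{aprop}, \eqref{g1} and \eqref{g2}, it follows that
\[
e^{-H-K-A}\le\frac{\sigma(u)}{a(k)}\le Le^{H+A}\quad\text{in }Q_r.
\]
We combine De Giorgi's H\"older estimate with the Caccioppoli inequality and \eqref{small}. This gives $\alpha\in(0,1]$ and $c_A$, depending only on $A,L,V,K$, such that
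\[
\int_{B_R}\mu(x,t)\,dx\le c_A\theta^{2n}a(k)\,R\,(R/r)^\alpha\quad\text{for }0<R\le r/2\text{ and a.e. }t\in(T-r^2,T).
\]

The function $v=(u-U(b-1))^+$ satisfies $\partial_tv-\Delta v\le\mu$. Since $g$ is increasing, $e^{\lambda(b-1)}v\le G(u)$. Hence \eqref{stop} and \eqref{Gup} give
\[
\fint_{Q_{r/2}}v\le32\,e^{-\lambda(b-1)}\cg(k)\le\frac{64}\lambda e^{-\lambda(A-1)}a(k).
\]
On the other hand, by \eqref{g2},
\[
v(z_0)=\int_{b-1}^ba(l)\,dl\ge e^{-K-\gamma A}a(k).
\]
Apply Lemma \ref{heat}(ii) to $v$ in $Q_{r/2}$ and divide by $a(k)$. The result is
\begin{equation}\label{final}
e^{-K-\gamma A}\le c_2e^{-\lambda A}+c_A'\theta^{2n},
\end{equation}
where $c_2=c_2(L,V)$ and $c_A'=c_A'(A,L,V,K)$.

Because $\gamma<\lambda$, we can fix $A\ge h$ so that the first term on the right of \eqref{final} is at most one third of the left-hand side. We then fix $n$ so that the same is true of the second term. With these choices \eqref{final} is false. Every bounded weak solution, on any time interval, therefore satisfies $u<U(b)$.

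Finally, let $(u,\varphi)$ be the solution given by Lemma \ref{nondeg} for the conductivity $\sigma(\min\{s,U(b)\})$. If $u$ reached $U(b)$, then up to the first such time the pair would be a bounded weak solution of the original problem attaining the value $U(b)$, which we have just excluded. Thus $u<U(b)$ in $\overline{\ot}$, and $(u,\varphi)$ solves \eqref{e1}--\eqref{e4}. Its regularity and uniqueness follow from Lemma \ref{nondeg} and the comment after it. The theorem holds with $C=U(b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} S. N. Antontsev and M. Chipot, \emph{The thermistor problem: existence, smoothness, uniqueness, blowup}, SIAM J. Math. Anal. \textbf{25} (1994), 1128--1156.

\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.

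\bibitem{C1} G. Cimatti, \emph{A bound for the temperature in the thermistor problem}, IMA J. Appl. Math. \textbf{40} (1988), 15--22.

\bibitem{C2} G. Cimatti, \emph{Existence of weak solutions for the nonstationary problem of the Joule heating of a conductor}, Ann. Mat. Pura Appl. (4) \textbf{162} (1992), 33--42.

\bibitem{Da} E. B. Davies, \emph{The equivalence of certain heat kernel and Green function bounds}, J. Funct. Anal. \textbf{71} (1987), 88--103.

\bibitem{Di} H. Diesselhorst, \emph{\"Uber das Problem eines elektrisch erw\"armten Leiters}, Ann. Phys. (4) \textbf{1} (1900), 312--325.

\bibitem{La} A. A. Lacey, \emph{Thermal runaway in a non-local problem modelling Ohmic heating. I. Model derivation and some special cases}, European J. Appl. Math. \textbf{6} (1995), 127--144.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

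\bibitem{X1} X. Xu, \emph{A strongly degenerate system involving an equation of parabolic type and an equation of elliptic type}, Comm. Partial Differential Equations \textbf{18} (1993), 199--213.

\bibitem{X2} X. Xu, \emph{Partial regularity of solutions to a class of degenerate systems}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1973--1992.

\bibitem{X3} X. Xu, \emph{On the existence of bounded temperature in the thermistor problem with degeneracy}, Nonlinear Anal. \textbf{42} (2000), 199--213.

\bibitem{X4} X. Xu, \emph{Exponential integrability of temperature in the thermistor problem}, Differential Integral Equations \textbf{17} (2004), 571--582.

\bibitem{X5} X. Xu, arXiv preprint on the thermistor problem with an oscillating conductivity, circa 2020 (hypotheses quoted from memory).

\bibitem{YL} G. Yuan and Z. Liu, \emph{Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value}, SIAM J. Math. Anal. \textbf{25} (1994), 1157--1166.

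\bibitem{Zh} Q. S. Zhang, \emph{The boundary behavior of heat kernels of Dirichlet Laplacians}, J. Differential Equations \textbf{182} (2002), 416--430.

\end{thebibliography}

\end{document}
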